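\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\QSV}{\mathrm{QSV}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}

\title[Quasisymmetric coinvariants and Fr\"oberg's conjecture]{Quasisymmetric coinvariants, semi-regular sequences and Fr\"oberg's conjecture}
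\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, F.~Bergeron and N.~Bergeron proved that the quasisymmetric coinvariant ring in $n$ variables has dimension $C_n$, the $n$th Catalan number. We show that this number is forced by the degrees of the generators of $\QSym$, just as $n!$ is forced in Chevalley's theorem: these generators form a semi-regular sequence. We then extend the phenomenon to every connected graded commutative algebra $E$ in characteristic zero, by constructing an explicit semi-regular sequence of weighted quasisymmetric polynomials in each tensor power of $E$. As a result, every complete intersection gives rise to an infinite family of cases of Fr\"oberg's conjecture on generic forms.

There are two further consequences. When the number of forms of each degree is a necklace number, the conjectures of Fr\"oberg and Moreno-Soc\'ias both hold in any number of variables and in any characteristic. We also determine all graded Betti numbers of the quasisymmetric coinvariant ring and of the quasisymmetric variety of Bergeron and Gagnon.
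\end{abstract}

\maketitle

\section{Introduction}

The ring $\QSym$ of quasisymmetric functions was introduced by Gessel~\cite{Gessel}, and its image $\QSym_n$ in $R_n=\QQ[x_1,\ldots,x_n]$ behaves in several ways like the invariant ring of a reflection group. The best known instance is the theorem of~\cite{ABB} that $R_n/\langle\QSym_n^+\rangle$ has dimension $C_n=\frac{1}{n+1}\binom{2n}{n}$. In search of a Chevalley-type theorem behind this number, Bergeron and Gagnon~\cite{BG} deformed the quotient to the coordinate ring of a set $\QSV_n\subseteq\QQ^n$ of $C_n$ permutations. The quotient has since been given divided difference operators~\cite{NST} and realized as a cohomology ring~\cite{BGNST}.

We return to the most basic part of Chevalley's theorem. The symmetric polynomials are generated by a regular sequence of degrees $1,\ldots,n$, so their coinvariant ring has Hilbert series $\prod_{d=1}^n(1-q^d)/(1-q)^n$ and dimension $n!$. Only the degrees enter this computation. Now $\QSym$ is also a polynomial ring~\cite{MR}, with $L_d=1,1,2,3,6,9,\ldots$ generators of degree $d=1,2,3,\ldots$. These are far too many to form a regular sequence in $R_n$, but if we repeat the computation anyway we find
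\begin{equation}\label{eq:formal}
\frac{\prod_{d\ge1}(1-q^d)^{L_d}}{(1-q)^n}=\frac{1-2q}{(1-q)^{n+1}}=\sum_{d\ge0}\Big(1-\frac dn\Big)\binom{n+d-1}{d}q^d .
\end{equation}
The positive coefficients add up to $C_n$.

This recipe is familiar in commutative algebra. Write $[\,\cdot\,]_+$ for the truncation of a power series just before its first nonpositive coefficient. \emph{Fr\"oberg's conjecture}~\cite{Froberg} states that the quotient of a polynomial ring in $m$ variables by generic forms of degrees $d_1,\ldots,d_r$ has Hilbert series
\begin{equation}\label{eq:froberg}
\left[\frac{\prod_{i}(1-q^{d_i})}{(1-q)^m}\right]_+ .
\end{equation}
The conjecture is known for $r\le m+1$ in characteristic zero~\cite{Stanley} and for $m\le3$~\cite{Anick,Froberg}. For forms of equal degree it is also known in the first two degrees above that of the forms~\cite{BDL,HL} (the second for degree at least $3$), in many cases where the forms are so numerous that Koszul syzygies play no role~\cite{Nenashev}, and for eight forms in four variables~\cite{BL}; see~\cite{FLOS} for a survey. A single example proves the conjecture for its list of degrees, but such examples are hard to write down. Equation~\eqref{eq:formal} says that quasisymmetric polynomials provide one for each $n$.

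In this paper we identify the mechanism responsible, and show that it works with an arbitrary graded algebra in place of $\QQ[x]$. Let $E$ be a connected graded commutative $\QQ$-algebra with Hilbert series $H(q)$. For $f\in E$, write $f^{(i)}$ for $f$ placed in the $i$th factor of $E^{\otimes N}$. In Section~\ref{sec:lambda} we study the \emph{weighted quasisymmetric polynomials}
\begin{equation}\label{eq:weighted}
\sum_{1\le i_1<\cdots<i_\ell\le N} i_1^{p_1}\cdots i_\ell^{p_\ell}\; f_1^{(i_1)}\cdots f_\ell^{(i_\ell)},
\qquad 0\le p_s\le \deg(f_s)-2,
\end{equation}
where $\ell\ge1$ and the $f_s\in E$ are homogeneous. As in the vanishing polynomials of~\cite{BG}, the coefficients depend on the positions $i_s$. Define integers $\lambda_d(E)$, which turn out to be nonnegative, by
\begin{equation}\label{eq:lambda}
\prod_{d\ge1}(1-q^d)^{\lambda_d(E)}=H(q)-qH'(q).
\end{equation}
Call a sequence of homogeneous elements \emph{critical in degree $n$} if the quotient by it vanishes in degrees $\ge n$, while all of its syzygies of degree $\le n$ are generated by Koszul syzygies. This is the extremal case of semi-regularity. Our main result, proved in Section~\ref{sec:chevalley}, is the following.

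\begin{introthm}{\ref{thm:main}}
For every $E$ and every $n\ge1$, the ideal of $E^{\otimes(n-1)}$ generated by the elements~\eqref{eq:weighted} is generated by a sequence which is critical in degree $n$ and has $\lambda_d(E)$ terms of degree $d$. The quotient has a basis of ballot tensors, and its dimension in degree $d\le n$ is
\[
\Big(1-\frac dn\Big)\dim\,(E^{\otimes n})_d .
\]
\end{introthm}

The same argument shows that the generators of $\QSym$ are critical in $R_n$ (Theorem~\ref{thm:classical}). In Section~\ref{sec:generic} we apply the main theorem to complete intersections. For $e\in\{1,2,\ldots,\infty\}^b$, let $E_e=\QQ[x_1,\ldots,x_b]/\langle x_i^{e_i}\;|\;e_i<\infty\rangle$.

\begin{introthm}{\ref{thm:froberg}}
Let $e,\bar e\in\{1,2,\ldots,\infty\}^b$ with $\bar e_i\le e_i$ for all $i$, and let $n\ge1$. Fr\"oberg's conjecture holds in $nb$ variables for the list of degrees made of $n-1$ copies of each finite entry of $e$, the finite entries of $\bar e$, and $\lambda_d(E_e)$ copies of each $d\ge2$.
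\end{introthm}

In these families the number of variables, the excess of forms over variables, and the order of the Koszul syzygies contributing to~\eqref{eq:froberg} are all unbounded. When $E$ is a polynomial ring, the numbers $\lambda_d(E)$ are necklace numbers $\nu(c,d)=\frac1d\sum_{k\mid d}\mu(k)c^{d/k}$, and we can say more. The conjecture of Moreno-Soc\'ias~\cite{Moreno,Pardue} predicts that the initial ideal of generic forms in the graded reverse lexicographic order is \emph{almost revlex}: it contains every monomial that is larger than a minimal generator of the same degree.

\begin{introthm}{\ref{thm:necklace}}
Let $a,m\ge1$. In any characteristic, the conjectures of Fr\"oberg and Moreno-Soc\'ias hold for $\nu(a+1,d)$ generic forms of each degree $d\ge2$ in $m$ variables.
\end{introthm}

Finally, in Section~\ref{sec:betti} we compute the graded Betti numbers of any critical sequence in a polynomial ring, and hence those of $R_n/\langle\QSym_n^+\rangle$ and of $\QSV_n$.

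We do not prove Fr\"oberg's conjecture in general. Apart from a few choices of $e$, our lists contain forms of many different degrees, so they do not settle, for example, the case of $m+2$ quadrics. The closest earlier results concern polynomial rings, where the Hilbert series above appear in~\cite{Aval,ABB,NST}. Remark~\ref{rem:credit} compares them with ours.

\section{Preliminaries}

This section collects standard facts about graded modules (Section~\ref{sec:modules}) and semi-regular sequences (Section~\ref{sec:semireg}). From now on we work over an infinite perfect field $\kk$. Our statements about generic forms are unaffected by field extension, so for them perfectness is no restriction.

\subsection{Graded modules}\label{sec:modules}

All graded vector spaces live in nonnegative degrees and are finite-dimensional in each degree, and $M(-d)$ denotes $M$ with its degrees raised by $d$. A \emph{graded algebra} $\Lambda$ is commutative and has $\Lambda_0=\kk$. We write $\Lambda^+$ for its part of positive degree.

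A graded $\Lambda$-module $M$ is generated in degrees $\le D$ exactly when $\Tor_0^\Lambda(M,\kk)=M/\Lambda^+M$ vanishes in degrees $>D$. We say that $M$ is \emph{free through degree $D$} if $\Tor_1^\Lambda(M,\kk)$ vanishes in degrees $\le D$. Equivalently, the minimal free cover $\Lambda\otimes(M/\Lambda^+M)\to M$ is bijective in degrees $\le D$. In that case
\begin{equation}\label{eq:hilb}
\Hilb(M/\Lambda^+M)\equiv\Hilb(M)/\Hilb(\Lambda)\pmod{q^{D+1}} .
\end{equation}
By the long exact sequence of $\Tor$, each of the two properties passes from the successive quotients of a finite filtration of $M$ to $M$ itself.

\subsection{Semi-regular sequences and generic forms}\label{sec:semireg}

Let $\ff=(f_1,f_2,\ldots)$ be homogeneous elements of positive degrees $d_1,d_2,\ldots$ in a graded algebra $A$, with finitely many in each degree. Then $A$ is a module over the polynomial ring $\Lambda=\kk[y_1,y_2,\ldots]$, where $y_i$ has degree $d_i$ and acts as $f_i$. The group $\Tor_i^\Lambda(A,\kk)$ is the Koszul homology $\mathrm{H}_i(\ff;A)$.

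We call $\ff$ \emph{semi-regular} if, for some $D$, the module $A$ is generated in degrees $\le D$ and free through degree $D$. This is the notion of~\cite{BFS}, in the homological form given by Diem~\cite{Diem}; the same word has a stronger meaning in~\cite{Pardue,PR}. The sequence is \emph{critical in degree $n$} if $A$ is generated in degrees $\le n-1$ and free through degree $n$. The next lemma is well known, and we include its short proof.

\begin{lem}\label{lem:generic}
Suppose that $A$ is free through degree $D$.
\begin{enumerate}[itemsep=0.5ex]
\item For $i\ge1$, the group $\mathrm{H}_i(\ff;A)$ vanishes in degrees $<D+i$.
\item Suppose also that $A=S/\langle\mathbf g\rangle$ for a standard graded polynomial ring $S$ and a regular sequence of forms $\mathbf g$, and that $A/\langle\ff\rangle$ vanishes in degree $D+1$. Then Fr\"oberg's conjecture holds in $S$ for the combined list of degrees of $\mathbf g$ and $\ff$.
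\end{enumerate}
\end{lem}

\begin{proof}
In a minimal free resolution, the least degree of a generator increases at every step. This gives (1).

For (2), lift $\ff$ to $S$. Since $\mathbf g$ is regular, $\mathrm{H}_i(\mathbf g,\ff;S)\cong\mathrm{H}_i(\ff;A)$. So for one sequence of the given degrees in $S$, the group $\mathrm{H}_1$ vanishes in degrees $\le D$ and $\mathrm{H}_0$ vanishes in degree $D+1$. These are Zariski open conditions on the finitely many forms of degree $\le D+1$, so they hold for generic forms. Let $Q$ be the generic quotient. The coefficient of $q^d$ inside the brackets of~\eqref{eq:froberg} is the Euler characteristic of the Koszul complex in degree $d$. By (1), it equals $\dim Q_d$ for $d\le D$ and $-\dim(\mathrm{H}_1)_{D+1}\le0$ for $d=D+1$. Since $Q_d=0$ implies $Q_{d+1}=0$, the truncated series is $\Hilb(Q)$.
\end{proof}

As the proof shows, forms of degree greater than $D+1$ may be added or omitted freely. Our infinite lists of degrees can therefore always be replaced by finite ones.

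\section{The algebra $\Lambda$}\label{sec:lambda}

In this section we define a Hopf algebra $\Lambda$ which maps onto the weighted quasisymmetric polynomials. In Section~\ref{sec:last} we show that this map is injective in low degrees and that $\Lambda$ is a polynomial ring. We treat two settings at once, each given by a graded algebra $E$ and a function $t$ on the positive integers:
\begin{enumerate}[itemsep=0.5ex]
\item[(C)] the \emph{classical} setting, where $E=\kk[x]$ and $t(k)=1$; and
\item[(W)] the \emph{weighted} setting, where $E$ is arbitrary and $t(k)=k-1$.
\end{enumerate}

Let $z$ be a variable of degree $0$, and let $B_k\subseteq E[z]$ be the space of polynomials in $z$ of degree less than $t(k)$ with coefficients in $E_k$. In both settings $B=\bigoplus_{k\ge1}B_k$ is closed under multiplication. Let
\[
\Lambda=\bigoplus_{\ell\ge0}B^{\otimes\ell},
\]
and write its pure tensors as words $[b_1|\cdots|b_\ell]$. The \emph{quasi-shuffle product} has the empty word as its unit and is defined on $u=[u'|b]$ and $v=[v'|c]$ by
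\[
u*v=[u'*v\,|\,b]+[u*v'\,|\,c]+[u'*v'\,|\,bc].
\]
With this product and the deconcatenation coproduct $\Delta$, the space $\Lambda$ is a connected graded commutative Hopf algebra~\cite{Hoffman,NR}. In setting (C) it is $\QSym$, and the words in the powers of $x$ are the monomial quasisymmetric functions. Writing $H=\Hilb(E)$, we have
\begin{equation}\label{eq:hilblambda}
\frac1{\Hilb(\Lambda)}=1-\sum_{k\ge1}t(k)\dim(E_k)\,q^k=
\begin{cases}(1-2q)/(1-q)&\text{in (C),}\\ H-qH'&\text{in (W).}\end{cases}
\end{equation}

For $w\in\kk$, let $\pi_w:\Lambda\to E$ send the empty word to $1$, a word $[b]$ to $b(w)$, and all longer words to $0$. The product rule shows that $\pi_w$ is an algebra map. Throughout the paper, $\zz=(z_1,\ldots,z_N)$ denotes a sequence of \emph{distinct} scalars. Composing the iterated coproduct with $\pi_{z_1}\otimes\cdots\otimes\pi_{z_N}$ gives an algebra map $\pi_\zz:\Lambda\to E^{\otimes N}$, namely
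\[
\pi_\zz[b_1|\cdots|b_\ell]=\sum_{1\le i_1<\cdots<i_\ell\le N}b_1(z_{i_1})^{(i_1)}\cdots b_\ell(z_{i_\ell})^{(i_\ell)} .
\]
Write $E^{\zz}$ for $E^{\otimes N}$ viewed as a $\Lambda$-module through $\pi_\zz$, and let
\[
J(\zz)=\pi_\zz(\Lambda)\subseteq E^\zz
\]
be the submodule generated by $1$. In setting (C), $J(\zz)=\QSym_N$ for any $\zz$. In setting (W) with $\kk=\QQ$ and $z_i=i$, it is spanned by $1$ and the elements~\eqref{eq:weighted}.

We let $\Lambda$ act on tensor products of modules through $\Delta$. Tensoring with a fixed module is then exact, the trivial module $\kk$ is a unit, and $E^\zz=E^{z_1}\otimes\cdots\otimes E^{z_N}$.

For example, take $E=\QQ[x]$ and $\zz=(1,2)$ in setting (W). The elements~\eqref{eq:weighted} of degree at most $3$ are
\[
x_1^2+x_2^2,\qquad x_1^3+x_2^3,\qquad\text{and}\qquad x_1^3+2x_2^3,
\]
and the quotient of $\QQ[x_1,x_2]$ by them has the basis $1,x_1,x_2,x_1x_2,x_2^2$, of size $C_3$.

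\subsection{The last letter of a word}\label{sec:last}

Splitting off last letters gives $\Lambda=\kk\oplus\bigoplus_{k\ge1}\Lambda\otimes B_k$. Accordingly, we write each $u\in\Lambda$ as
\[
u=u_0+\sum_{k\ge1}u_k(z),
\]
where $u_0\in\kk$ and $u_k(z)$ is a polynomial of degree less than $t(k)$ with coefficients in $\Lambda\otimes E_k$. Fix $\zz$ and abbreviate $\rho_i=\pi_{(z_1,\ldots,z_i)}$, so that $\rho_0(u)=u_0$. Separating the terms of $\rho_i(u)$ in which the last letter occupies position $i$, we obtain
\begin{equation}\label{eq:recursion}
\rho_i(u)=\rho_{i-1}(u)\otimes1+\sum_{k\ge1}(\rho_{i-1}\otimes\id)\big(u_k(z_i)\big).
\end{equation}
The summands on the right have distinct degrees in the last tensor factor. In particular, $\ker\rho_i\subseteq\ker\rho_{i-1}$.

\begin{lem}\label{lem:kernel}
Let $u\in\Lambda$ and $0\le j\le N$.
\begin{enumerate}[itemsep=0.5ex]
\item We have $\rho_j(u)=0$ if and only if $u_0=0$ and $u_k(z_i)\in\ker(\rho_{i-1})\otimes E_k$ for all $k\ge1$ and $1\le i\le j$.
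\item If $\rho_j(u)=0$ and $t(k)\le j$, then every coefficient of $u_k(z)$ lies in $\ker(\rho_{j-t(k)})\otimes E_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from~\eqref{eq:recursion} by induction on $j$. For (2), reduce the coefficients of $u_k(z)$ modulo $\ker(\rho_{j-t(k)})\otimes E_k$. By (1), the resulting polynomial vanishes at the $t(k)$ distinct points $z_i$ with $j-t(k)<i\le j$. Its degree is less than $t(k)$, so it is zero.
\end{proof}

\begin{prop}\label{prop:injective}
If $\zz$ has length $j$, then $\pi_\zz$ is injective in degrees $\le j$ in setting \textup{(C)}, and in degrees $\le j+1$ in setting \textup{(W)}.
\end{prop}

\begin{proof}
We use induction on the degree $d$, for all $j$ at once. The case $d=0$ is clear. Let $u\in\ker\pi_\zz$ have degree $d\ge1$ in the stated range, and let $1\le k\le d$. In both settings $t(k)\le j$ and $d-k\le j-t(k)$. By Lemma~\ref{lem:kernel}(2), the coefficients of $u_k(z)$ lie in $\ker(\rho_{j-t(k)})_{d-k}\otimes E_k$, which is zero by induction. Thus $u=0$.
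\end{proof}

\begin{prop}\label{prop:polynomial}
Suppose that $\kk$ has characteristic zero or that $E$ is a polynomial ring. Then $\Lambda$ is a polynomial ring on homogeneous generators. The number of generators of degree $d$ is $L_d$ in setting \textup{(C)} and $\lambda_d(E)$ in setting \textup{(W)}.
\end{prop}

\begin{proof}
Double all degrees and apply Borel's theorem~\cite[Theorem 7.11]{MM}. It shows that a connected commutative Hopf algebra over a perfect field, which is evenly graded and finite-dimensional in each degree, is a tensor product of algebras with one homogeneous generator. Each factor is $\kk[y]$ or, in characteristic $p$ only, $\kk[y]/\langle y^{p^s}\rangle$. If $E$ is a polynomial ring, then by Proposition~\ref{prop:injective} each nonzero homogeneous element of $\Lambda$ has nonzero image in some domain $E^{\otimes N}$, so factors of the second kind do not occur. The numbers of generators can be read off from~\eqref{eq:hilblambda}.
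\end{proof}

\section{A Chevalley theorem for quasisymmetric polynomials}\label{sec:chevalley}

We now state our two structural results. Both come from a filtration of $E^\zz$ by cyclic modules, which is built one tensor factor at a time in Sections~\ref{sec:step} and~\ref{sec:filtration}. The proofs are completed in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:classical}
For $n\ge1$, the $\QSym$-module $\kk[x_1,\ldots,x_n]$ is generated in degrees $\le n-1$ and is free through degree $n$. That is, free homogeneous generators of $\QSym$ specialize to a sequence which is critical in degree $n$.
\end{thm}

Fix a homogeneous basis $\mathcal B$ of $E$ containing $1$. A \emph{ballot tensor} is a tensor $f_1\otimes\cdots\otimes f_N$ of elements of $\mathcal B$ such that $\deg f_1+\cdots+\deg f_i\le i$ for all $i$.

\begin{thm}\label{thm:main}
In setting \textup{(W)}, let $\zz$ have length $n-1$, and let $Q$ be the quotient of $E^{\otimes(n-1)}$ by the ideal $I=\langle\pi_\zz(\Lambda^+)\rangle$.
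\begin{enumerate}[itemsep=0.5ex]
\item The module $E^\zz$ is generated in degrees $\le n-1$ and is free through degree $n$.
\item The ballot tensors descend to a basis of $Q$.
\item For $0\le d\le n$, we have $\dim Q_d=(1-\frac dn)\dim\,(E^{\otimes n})_d$.
\item If $\kk$ has characteristic zero or $E$ is a polynomial ring, then $I$ is generated by a sequence which is critical in degree $n$ and has $\lambda_d(E)$ terms of degree $d$.
\end{enumerate}
\end{thm}

\subsection{Adding one tensor factor}\label{sec:step}

Fix distinct scalars $z_1,\ldots,z_{j+1}$. Write $J_i=J(z_1,\ldots,z_i)$, with $J_0=\kk$ and $J_i=0$ for $i<0$. Let $K_i=\rho_j(\ker\rho_i)$ for $0\le i\le j$, and $K_i=J_j$ for $i<0$. Then $J_j/K_i\cong J_i$ as $\Lambda$-modules for all $i\le j$. The following lemma is the key step of the paper.

\begin{lem}\label{lem:step}
The module $J_{j+1}$ is contained in $J_j\otimes E^{z_{j+1}}$, and the inclusion of the submodule $J_j\otimes E^+$ induces an isomorphism of $\Lambda$-modules
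\[
\big(J_j\otimes E^+\big)\Big/\bigoplus_{k\ge1}K_{j-t(k)}\otimes E_k\;\cong\;\big(J_j\otimes E^{z_{j+1}}\big)\big/J_{j+1}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:recursion}, the element $\rho_{j+1}(u)$ lies in $J_j\otimes E$ and is congruent to $\rho_j(u)\otimes1$ modulo $J_j\otimes E^+$. This gives the containment and shows that $J_j\otimes E=J_{j+1}+J_j\otimes E^+$. It remains to prove that
\begin{equation}\label{eq:intersection}
J_{j+1}\cap(J_j\otimes E^+)=\bigoplus_{k\ge1}K_{j-t(k)}\otimes E_k .
\end{equation}
The left side consists of the elements
\[
\rho_{j+1}(u)=\sum_{k\ge1}(\rho_j\otimes\id)\big(u_k(z_{j+1})\big)\qquad\text{with }\rho_j(u)=0 .
\]
The $k$th summand lies in $K_{j-t(k)}\otimes E_k$. This is Lemma~\ref{lem:kernel}(2) if $t(k)\le j$, and it is automatic if $t(k)>j$. So the left side of~\eqref{eq:intersection} is contained in the right.

For the other containment, fix $k$ and put $t=t(k)$. Since $K_j=0$, we may assume that $t\ge1$. Any element of $K_{j-t}\otimes E_k$ has the form $(\rho_j\otimes\id)(v)$ for some $v\in\Lambda\otimes E_k$, and if $t\le j$ we may take $v\in\ker(\rho_{j-t})\otimes E_k$. Let $u\in\Lambda$ be the element whose only nonzero component is
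\[
u_k(z)=v\prod_{i=\max(1,\,j-t+2)}^{j}\frac{z-z_i}{z_{j+1}-z_i},
\]
which has degree less than $t$ in $z$. Let $1\le i\le j$. If $i\ge j-t+2$, then $u_k(z_i)=0$. If $i\le j-t+1$, then $t\le j$ and $u_k(z_i)$ is a multiple of $v$, which lies in $\ker(\rho_{j-t})\otimes E_k\subseteq\ker(\rho_{i-1})\otimes E_k$. Lemma~\ref{lem:kernel}(1) now gives $\rho_j(u)=0$, and so $\rho_{j+1}(u)=(\rho_j\otimes\id)(v)$ by~\eqref{eq:recursion}. This proves~\eqref{eq:intersection}.
\end{proof}

\subsection{A filtration by cyclic modules}\label{sec:filtration}

The function $t$ was chosen so that, when Lemma~\ref{lem:step} is iterated, each shift in degree is paid for by losing the same number of tensor factors.

\begin{prop}\label{prop:filtration}
Let $\zz=(z_1,\ldots,z_N)$ and $0\le j\le N$. The module
\[
M=J(z_1,\ldots,z_j)\otimes E^{z_{j+1}}\otimes\cdots\otimes E^{z_N}
\]
has a finite filtration in which every successive quotient has the form $J(\ww)(-d)$, where $\ww$ is a subsequence of $\zz$ of length $N-d$. Moreover:
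\begin{enumerate}[itemsep=0.5ex]
\item in setting \textup{(C)} with $N\ge1$, every quotient has $d\le N-1$; and
\item in setting \textup{(W)}, the quotients are indexed by, and generated by the images of, the tensors $1\otimes f_{j+1}\otimes\cdots\otimes f_N$ with all $f_i\in\mathcal B$ and
\[
\deg f_{j+1}+\cdots+\deg f_i\le i\qquad\text{for all }j<i\le N .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the pair $(N,N-j)$ in lexicographic order. If $j=N$ then $M=J(\zz)$ and there is nothing to prove. Otherwise let $X=(J_j\otimes E^{z_{j+1}})/J_{j+1}$ and $Y=E^{z_{j+2}}\otimes\cdots\otimes E^{z_N}$. We have an exact sequence
\[
0\longrightarrow J_{j+1}\otimes Y\longrightarrow M\longrightarrow X\otimes Y\longrightarrow0 .
\]
The inductive hypothesis applies to $J_{j+1}\otimes Y$, which in setting (W) accounts for the tensors with $f_{j+1}=1$. It remains to filter $X\otimes Y$.

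In setting (C), Lemma~\ref{lem:step} gives $X\cong J_{j-1}\otimes E^+$, which is zero if $j=0$. If $j\ge1$, then division by $x$ identifies $E^+$ with $E(-1)$, and so
\[
X\otimes Y\cong\big(J_{j-1}\otimes E^{z_{j+1}}\otimes Y\big)(-1).
\]
The module in parentheses is of the same kind as $M$, for a subsequence of length $N-1\ge1$. The inductive hypothesis applies to it.

In setting (W), filter $X$ by the images of the submodules $J_j\otimes E_{\ge k}$ for $k\ge1$. By Lemma~\ref{lem:step}, these images are zero for $k>j+1$. Since $\Lambda^+$ annihilates $E_{\ge k}/E_{\ge k+1}$, the same lemma shows that for $1\le k\le j+1$ the $k$th quotient is a direct sum of copies of $J_{j+1-k}(-k)$. There is one copy for each $f\in\mathcal B$ of degree $k$, generated by the image of $1\otimes f$. Hence $X\otimes Y$ has a finite filtration with quotients
\[
\big(J_{j+1-k}\otimes Y\big)(-k),
\]
one for each $f_{j+1}\in\mathcal B$ of degree $k$ with $1\le k\le j+1$. The module in parentheses is of the same kind as $M$, for a subsequence of length $N-k$, and the inductive hypothesis applies to it. In this subsequence $z_i$ has position $i-k$ for $i\ge j+2$. The conditions on the remaining factors are therefore $\deg f_{j+2}+\cdots+\deg f_i\le i-k$, which are the conditions in (2).
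\end{proof}

\subsection{Proofs of Theorems~\ref{thm:classical} and~\ref{thm:main}}\label{sec:proofs}

Take $N=n$ in setting (C) and $N=n-1$ in setting (W), and apply Proposition~\ref{prop:filtration} with $j=0$. We obtain a filtration $0=M_0\subseteq\cdots\subseteq M_s=E^\zz$ whose quotients are modules
\[
J(\ww)(-d)\cong(\Lambda/\ker\pi_\ww)(-d)
\]
with $d\le n-1$ and $\ww$ of length $N-d$. In both settings Proposition~\ref{prop:injective} shows that $\ker\pi_\ww$ vanishes in degrees $\le n-d$. Each quotient is therefore generated in degrees $\le n-1$ and free through degree $n$, and the same holds for $E^\zz$. This proves Theorem~\ref{thm:classical} and Theorem~\ref{thm:main}(1). Part (4) follows from (1) and Proposition~\ref{prop:polynomial}.

For (2), consider the connecting maps $\Tor_1^\Lambda(M_i/M_{i-1},\kk)\to\Tor_0^\Lambda(M_{i-1},\kk)$. The source lives in degrees $>n$ and the target in degrees $<n$, so these maps vanish. Thus lifts of the generators of the $s$ cyclic quotients form a basis of $\Tor_0^\Lambda(E^\zz,\kk)=Q$. By Proposition~\ref{prop:filtration}(2), the ballot tensors are such lifts.

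For (3), Equations~\eqref{eq:hilb} and~\eqref{eq:hilblambda} give
\[
\Hilb(Q)\equiv H^{n-1}(H-qH')=H^n-\frac qn\,(H^n)'\pmod{q^{n+1}},
\]
and we compare coefficients. \qed

\begin{rem}\label{rem:credit}
We compare these theorems with earlier work.
\begin{enumerate}[itemsep=0.5ex]
\item In setting (C), the map $J_j\otimes E\to(J_{j-1}\otimes E)(-1)$ used above is, up to sign, the trimming operator $\mathsf T_j$ of Nadeau, Spink and Tewari. In that setting Proposition~\ref{prop:filtration} is close to their analysis of the coinvariants in~\cite[Section 9]{NST}, and we claim no novelty for it. Over $\QQ$, Theorem~\ref{thm:classical} can also be deduced by comparing the Hilbert series of~\cite{ABB} with~\eqref{eq:formal}. We have not found this comparison, or its connection with generic forms, in the literature.

\item Let $E$ be a polynomial ring in $b$ variables. Then $Q$ has the same Hilbert series as the colored quasisymmetric coinvariants of Aval~\cite{Aval} (see also~\cite{NST}), which offer another route to Theorem~\ref{thm:necklace}. Those constructions are specific to polynomial rings. The interpolation in Lemma~\ref{lem:step} is what allows $E$ to be arbitrary.
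\end{enumerate}
\end{rem}

\section{Generic forms}\label{sec:generic}

In this section we apply Theorem~\ref{thm:main} to Fr\"oberg's conjecture. As in the introduction, let $E_e=\kk[x_1,\ldots,x_b]/\langle x_i^{e_i}\;|\;e_i<\infty\rangle$. Every standard graded complete intersection has the Hilbert series of some $E_e$.

\begin{thm}\label{thm:froberg}
Let $e,\bar e\in\{1,2,\ldots,\infty\}^b$ with $\bar e_i\le e_i$ for all $i$, and let $n\ge1$. Suppose that $\kk$ has characteristic zero or that all $e_i$ are infinite. Then Fr\"oberg's conjecture holds in $nb$ variables for the list of degrees made of $n-1$ copies of each finite entry of $e$, the finite entries of $\bar e$, and $\lambda_d(E_e)$ copies of each $d\ge2$.
\end{thm}

The proof is in Section~\ref{sec:frobergproof}. We first give some examples with $\bar e=(1,\ldots,1)$, where the $b$ linear forms reduce the number of variables to $m=(n-1)b$.
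\begin{enumerate}[itemsep=0.5ex]
\item For $e=(3)$ we have $H-qH'=1-q^2$. The list consists of $m$ cubics and one quadric, a case of Stanley's theorem~\cite{Stanley}.

\item For $e=(4)$ we have $H-qH'=1-q^2-2q^3$. The list consists of $m$ quartics together with forms of degrees $2,3,3,5,5,6,7,7,\ldots$.

\item For $e=(2,\ldots,2)$ we have $H-qH'=(1+q)^{b-1}(1-(b-1)q)$. The list consists of $m+\binom b2$ quadrics and $\nu(b-1,d)$ forms of each degree $d\ge3$, and the Hilbert function is $(1-\frac dn)\binom{nb}{d}$ for $d\le n$. With $b=3$ and $n=5$, for instance, $15$ quadrics, $2$ cubics, $3$ quartics and $6$ quintics in $12$ variables give the Hilbert function $1,12,63,182,273,0$.
\end{enumerate}

\begin{rem}
In these examples the coefficient of $q^n$ inside the brackets of~\eqref{eq:froberg} is exactly zero, and all earlier coefficients are positive. Removing any one form of degree $\le n$ makes that coefficient positive, and adding one makes it negative. The lists thus lie, for every $n$, on the boundary between having a nonzero quotient and having non-Koszul syzygies in degree $n$.
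\end{rem}

\subsection{Proof of Theorem~\ref{thm:froberg}}\label{sec:frobergproof}

A critical sequence has one degree to spare, and we spend it on an additional tensor factor.

\begin{prop}\label{prop:extra}
In setting \textup{(W)}, let $\zz$ have length $n$ and let $\bar E$ be a nonzero graded quotient algebra of $E$. Then the quotient $A=E^{\otimes(n-1)}\otimes\bar E$ of the $\Lambda$-module $E^\zz$ is generated in degrees $\le n$ and is free through degree $n$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}(1) with $n+1$ in place of $n$, the module $E^\zz$ is generated in degrees $\le n$, and hence so is $A$. By the same theorem, $M=E^{z_1}\otimes\cdots\otimes E^{z_{n-1}}$ is free through degree $n$. Filter $A$ by the submodules $M\otimes\bar E_{\ge k}$ for $0\le k\le n+1$. The successive quotients are direct sums of copies of $M(-k)$, and the smallest submodule vanishes in degrees $\le n$. All of these modules are free through degree $n$, so $A$ is too.
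\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:froberg}]
Take $E=E_e$ and $\bar E=E_{\bar e}$ in Proposition~\ref{prop:extra}. Then $A$ is the quotient of a polynomial ring in $nb$ variables by a regular sequence of powers of variables. The degrees of these powers are $n-1$ copies of the finite entries of $e$ and the finite entries of $\bar e$. By Proposition~\ref{prop:polynomial}, $\Lambda$ is a polynomial ring with $\lambda_d(E_e)$ generators of degree $d$, and $\lambda_1(E_e)=0$ because $t(1)=0$. Now apply Lemma~\ref{lem:generic}(2), with $D=n$, to the images of these generators in $A$.
\end{proof}

\subsection{Necklace numbers and initial ideals}

We now let $E$ be a polynomial ring in $a$ variables. The cyclotomic identity $1-cq=\prod_{d\ge1}(1-q^d)^{\nu(c,d)}$ and the value $\nu(c,1)=c$ give
\begin{equation}\label{eq:necklace}
H-qH'=\frac{1-(a+1)q}{(1-q)^{a+1}}=\prod_{d\ge2}(1-q^d)^{\nu(a+1,d)} .
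\end{equation}
The resulting list of degrees does not depend on the number of variables. We use the graded reverse lexicographic order with $x_1>x_2>\cdots$.

\begin{thm}\label{thm:necklace}
Let $a,m\ge1$, and let $I\subseteq S=\kk[x_1,\ldots,x_m]$ be generated by $\nu(a+1,d)$ generic forms of each degree $d\ge2$. Then $S/I$ has the Hilbert series~\eqref{eq:froberg}, and
\[
\mathsf{in}(I)=\sum_{j\ge2}\langle x_1,\ldots,x_{m_j}\rangle^j,\qquad\text{where } m_j=\min\big(m,\,a(j-1)\big).
\]
This ideal is almost revlex.
\end{thm}

\begin{proof}
Write $m=(n-1)a+m'$ with $1\le m'\le a$, and let $\bar E$ be a polynomial ring in $m'$ variables. The algebra $A$ of Proposition~\ref{prop:extra} is then $S$. Proposition~\ref{prop:polynomial}, Equation~\eqref{eq:necklace} and Lemma~\ref{lem:generic}(2) give the first claim. Explicitly, let
\[
c_m(d)=[q^d]\,\frac{1-(a+1)q}{(1-q)^{m+a+1}}=\frac{m-a(d-1)}{m+a+d}\binom{m+a+d}{d}.
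\]
Then $\dim(S/I)_d$ equals $c_m(d)$ if $m\ge a(d-1)$, and it is zero if $m\le a(d-1)$.

Let $L$ denote the claimed initial ideal; only the summands with $j\le n+1$ are needed to generate it. Fix such a $j$. Setting $x_i=0$ for $i>m_j$ turns generic forms into generic forms in $m_j$ variables. Since $m_j\le a(j-1)$, the first claim shows that the quotient by these vanishes in degree $j$. So every monomial of degree $j$ in $x_1,\ldots,x_{m_j}$ is congruent modulo $I$ to a form in $\langle x_i\;|\;i>m_j\rangle$, all of whose terms are smaller. Therefore $L\subseteq\mathsf{in}(I)$.

To obtain equality, we count the monomials outside $L$. These are the products $x_{i_1}\cdots x_{i_d}$ with $i_1\le\cdots\le i_d\le m$ and $i_j>a(j-1)$ for all $j$. Let $g_m(d)$ be their number. Then $g_m(0)=1$, and $g_m(d)=0$ if $m\le a(d-1)$. If $d\ge1$ and $m>a(d-1)$, separating the cases $i_d<m$ and $i_d=m$ gives
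\[
g_m(d)=g_{m-1}(d)+g_m(d-1).
\]
The numbers $c_m(d)$ satisfy the same recurrence, with $c_m(0)=1$ and $c_{a(d-1)}(d)=0$. By induction $g_m(d)=c_m(d)$ whenever $m\ge a(d-1)$. Thus $L$ and $\mathsf{in}(I)$ have the same Hilbert function, and they are equal.

Finally, a minimal generator of $L$ of degree $j$ involves only $x_1,\ldots,x_{m_j}$. The same is true of every larger monomial of degree $j$, which therefore lies in $L$.
\end{proof}

\section{The minimal free resolution}\label{sec:betti}

The coinvariant ring of a reflection group is resolved by the Koszul complex on the basic invariants. In this section we show that, for a critical sequence, the Koszul complex accounts for all rows of the Betti table except the last, which is then determined by the Hilbert series. Pardue and Richert~\cite{PR} prove results of this kind for semi-regular sequences in their stronger sense, and we give a direct argument in our setting.

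\begin{thm}\label{thm:betti}
Let $\ff$ be a sequence of forms of degrees $d_1,d_2,\ldots$ in $S=\kk[x_1,\ldots,x_m]$ which is critical in degree $n$, and let $Q=S/\langle\ff\rangle$. Define $\kappa_{i,j}$ by $\prod_s(1+uq^{d_s})=\sum_{i,j}\kappa_{i,j}u^iq^j$. The Betti number $\beta_{i,j}=\dim\Tor_i^S(Q,\kk)_j$ equals $\kappa_{i,j}$ if $j-i\le n-2$, and it is zero if $j-i\ge n$. If $j-i=n-1$, then
\[
(-1)^i\beta_{i,j}=[q^j]\big((1-q)^m\Hilb(Q)\big)-\sum_{p>i}(-1)^p\kappa_{p,j}.
\]
\end{thm}

\begin{proof}
Let $\mathcal K$ be the Koszul complex of $\ff$. The complex $\mathcal K\otimes_S\kk$ has zero differential, and $\dim(\mathcal K_i\otimes_S\kk)_j=\kappa_{i,j}$. Consider the spectral sequence
\[
\mathrm E^2_{p,r}=\Tor_p^S\big(\mathrm H_r(\ff;S),\kk\big)\;\Longrightarrow\;\mathcal K_{p+r}\otimes_S\kk .
\]
By Lemma~\ref{lem:generic}(1), for $r\ge1$ the term $\mathrm E^2_{p,r}$ vanishes in degrees $<n+p+r$. If $j\le i+n-2$, then all terms with $r\ge1$ and $p+r\in\{i-1,i\}$ vanish in degree $j$. So in degree $j$ the term $\mathrm E^2_{i,0}=\Tor_i^S(Q,\kk)$ survives, and it is the only contribution to $\mathcal K_i\otimes_S\kk$. This proves the first claim.

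The second claim holds because $\Tor_i^S(Q,\kk)_j$ is a subquotient of $\bigwedge^iS_1\otimes Q_{j-i}$. The third follows from the first two and the identity $\sum_{i,j}(-1)^i\beta_{i,j}q^j=(1-q)^m\Hilb(Q)$.
\end{proof}

\begin{cor}\label{cor:betti}
The graded Betti numbers of $R_n/\langle\QSym_n^+\rangle$ are given by Theorem~\ref{thm:betti}, with $m=n$, with $L_d$ forms of each degree $d$, and with $\Hilb(Q)$ equal to the truncation of~\eqref{eq:formal}. The homogeneous coordinate ring of the points $(1:\sigma_1:\cdots:\sigma_n)\in\mathbb P^n$, for $\sigma\in\QSV_n$, has the same graded Betti numbers.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:classical} and Equation~\eqref{eq:hilb}. For the second, the homogenizing variable $x_0$ is a nonzerodivisor on the coordinate ring, so reducing modulo $x_0$ preserves Betti numbers. The reduction is the quotient of $R_n$ by the top-degree components of the polynomials vanishing on $\QSV_n$. By the main theorem of~\cite{BG}, these generate $\langle\QSym_n^+\rangle$.
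\end{proof}

For example, when $n=4$ we have $\Hilb(Q)=1+3q+5q^2+5q^3$, and the Betti table, with $\beta_{i,j}$ in column $i$ and row $j-i$, is
\[
\begin{array}{c|ccccc}
&0&1&2&3&4\\ \hline
0&1&1&\cdot&\cdot&\cdot\\
1&\cdot&1&1&\cdot&\cdot\\
2&\cdot&2&2&\cdot&\cdot\\
3&\cdot&3&13&15&5
\end{array}
\]

\end{document}
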